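\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathbb{X}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{The Uniqueness of Signature Problem for Gaussian Rough Paths and for All Hurst Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for a Gaussian rough path with i.i.d.\ components, the set of time intervals with trivial signature is almost surely deterministic, and we identify it. In particular, the signature determines the sample paths up to reparametrization as soon as small increments have positive variance. For multidimensional fractional Brownian motion with any Hurst parameter $H\in(0,1)$, we find a single null set outside which no controlled path with derivative of rank at least two has a tree-like piece. Hence the signature of an arbitrary lift determines the fractional Brownian path together with its parametrization. Uniqueness up to reparametrization also follows for the rough differential equations that it drives, under H\"ormander's condition of any step.
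\end{abstract}

\section{Introduction}

The signature of a path is the series of its iterated integrals. K.T. Chen \cite{Chen} proved that it determines an irreducible, piecewise regular path up to translation and reparametrization. For general paths some information is lost, because a piece that retraces itself contributes nothing. B. Hambly and T. Lyons \cite{HL} showed that such \textit{tree-like} pieces account for the whole loss in the bounded variation case. H. Boedihardjo, X. Geng, T. Lyons and D. Yang \cite{BGLY} extended this to the weakly geometric rough paths of \cite{Lyons}.

For a random path one expects that nothing is lost. Y. Le Jan and Z. Qian \cite{LQ} proved this for Brownian motion, and X. Geng and Z. Qian \cite{GQ} for hypoelliptic diffusions. Boedihardjo and Geng \cite{BG15} removed the Markov property. Their theorem covers Gaussian processes with i.i.d.\ components under three conditions: a H\"older-type bound on the variation of the covariance (G1), a power lower bound on the variance of increments (G2), and two embeddings for the Cameron-Martin space (G3). This includes the canonical lift \cite{CQ} of fractional Brownian motion with $H>1/4$. For Brownian motion, the absence of tree-like pieces was later proved quasi-surely in \cite{BGLQ}, and the parametrization was recovered in \cite{BG19}. X. Geng and S. Wang \cite{GW} obtained uniqueness for equations driven by fractional Brownian motion with $H>1/4$ in the elliptic and step-two hypoelliptic cases.

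To our knowledge, the problem has remained open in three directions: Gaussian processes without (G2) and (G3), equations of higher step, and Hurst parameters $H\leqslant1/4$. In the last range lifts exist \cite{LV,Unt,NT}, but I. Chevyrev and E. Ferrucci \cite{ChF} showed that none is both local and square-integrable. It is therefore natural to ask for a statement that holds for every lift.

The purpose of this paper is to answer these three questions. For Gaussian rough paths with i.i.d.\ components we give a necessary and sufficient condition for the absence of tree-like pieces. For fractional Brownian motion we prove a pathwise theorem whose null set does not depend on the lift or on the equation. In each case we show that the rough path is tree-reduced, so the explicit reconstruction of Geng \cite{Geng} applies to it.

As in \cite{BGLQ}, the passage from tree-reducedness to uniqueness rests on \cite{BGLY}. The use of one-forms to read geometry from the signature comes from \cite{LQ,BG15}. Section 5 adapts the porosity method of geometric measure theory (see \cite{LPT}) to Cameron-Martin shifts, and Section 6 is a Peierls-type counting argument. Lemma \ref{DM} is a version of the Doob-Meyer argument of \cite{CF,FS}.

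\section{Preliminaries on Rough Paths and Real Trees}

We write $x_{s,t}=x_t-x_s$. In this paper a \textit{rough path} $\mathbf{x}$ is a weakly geometric $p$-rough path for some $p\geqslant1$ (see \cite{FV}), and $S(\mathbf{x})_{s,t}$ is its signature over $[s,t]$. It is a \textit{lift} of $x$ if its first level is $x$. It is \textit{tree-reduced} if $S(\mathbf{x})_{s,t}\neq\mathbf{1}$ for all $s<t$. A \textit{reparametrization} is an increasing homeomorphism of the time interval.

In a real tree, the geodesic $[p,q]$ lies in every connected set containing $p$ and $q$. Two disjoint compact connected sets are joined by an arc, their \textit{bridge}, which lies in every connected set meeting both.

\begin{defn}
Let $x$ be a continuous path. An interval $[s,t]$, $s<t$, is a \textit{tree-like piece} of $x$ if $x=\psi\circ\varphi$ on $[s,t]$, where $\varphi$ is a continuous map into a real tree and $\varphi(s)=\varphi(t)$. More generally, a \textit{strip} of $x$ is a pair of intervals $[a,b],[c,e]$ of positive total length, $a\leqslant b\leqslant c\leqslant e$, on whose union $x=\psi\circ\varphi$ with $\varphi$ continuous into a real tree, $\varphi(a)=\varphi(e)$ and $\varphi(b)=\varphi(c)$.
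\end{defn}

A piece $[s,t]$ is a strip whose second interval is $\{t\}$. By compactness, $\psi$ is automatically continuous on the image of $\varphi$.

\begin{thm}[\cite{BGLY}, Theorem 1.1, Lemma 4.6 and Proposition 4.1]\label{BGLY}
Fix $p\geqslant1$ and consider weakly geometric $p$-rough paths.

(1) $S(\mathbf{x})_{s,t}=\mathbf{1}$ if and only if $[s,t]$ is a tree-like piece of the group-valued path $\mathbf{x}$.

(2) Every signature $g\neq\mathbf{1}$ is the signature of a tree-reduced rough path, which is unique up to reparametrization.

(3) The set of signatures has a real tree metric for which every signature path $t\mapsto S(\mathbf{x})_{0,t}$ is continuous.
\end{thm}

We call the path in (2) the \textit{reduced path} of $g$, and take it to be constant if $g=\mathbf{1}$. If $\mathbf{r}$ is the reduced path of $S(\mathbf{x})_{s,t}$, then $S(\mathbf{x})_{0,s}\otimes S(\mathbf{r})_{0,\cdot}$ traces the geodesic from $S(\mathbf{x})_{0,s}$ to $S(\mathbf{x})_{0,t}$. By (1), if $x$ has no tree-like piece then all its lifts are tree-reduced. We also use \cite{BG15}, Proposition 4.1: rough paths with the same starting point and the same signature have the same iterated integrals of smooth one-forms.

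\begin{lem}\label{double}
Let $[s,t]$ be a tree-like piece of $x$, let $\tau\in[s,t]$, and let $\ell$ lie between $x^1_s$ and $x^1_\tau$. Then there are $s\leqslant u\leqslant\tau\leqslant v\leqslant t$ with $\varphi(u)=\varphi(v)$ and $x^1_u=\ell$.
\end{lem}

\begin{proof}
The function $\psi^1$ takes the value $\ell$ on $[\varphi(s),\varphi(\tau)]$. This geodesic lies in both $\varphi([s,\tau])$ and $\varphi([\tau,t])$.
\end{proof}

\begin{lem}\label{short}
Let $\varphi$ be a loop in a real tree, defined on an interval of length at least $r>0$. Then $\varphi(u)=\varphi(v)$ for some $u,v$ with $r\leqslant v-u\leqslant2r$.
\end{lem}

\begin{proof}
Among the pairs with $\varphi(u)=\varphi(v)$ and $v-u\geqslant r$, take one with $v-u$ minimal. If $v-u>2r$, cut $[u,v]$ into four nondegenerate intervals, the middle two of length $r$. Let $T_1,\dots,T_4$ be their images. Either $T_1$ meets $T_3$, or $T_2$ and $T_4$ both contain the bridge between $T_1$ and $T_3$. Each case gives a shorter admissible pair.
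\end{proof}

\begin{lem}\label{strips}
Let $[s,t]$ be a tree-like piece of $x$, and let $O$ be an open set meeting $x([s,t])$. Then $x$ has strips of arbitrarily small total length on which it takes values in $O$.
\end{lem}

\begin{proof}
If $\varphi$ is constant on an interval where $x\in O$, the claim is clear. Otherwise choose $\tau$ with $x_\tau\in O$ and $\varphi(\tau)\neq\varphi(s)$. For $p\in[\varphi(s),\varphi(\tau)]$, let $a(p)\leqslant\tau\leqslant e(p)$ be the first and last times at which $\varphi$ visits $p$. As $p$ moves towards $\varphi(\tau)$, $a$ increases strictly and $e$ decreases strictly. Choose a common continuity point $p\neq\varphi(\tau)$ with $\psi(p)\in O$, and take $p'$ slightly beyond $p$. Then $[a(p),a(p')]$, $[e(p'),e(p)]$ is the required strip.
\end{proof}

\section{Main Results}

We begin with Gaussian processes, for which we make the following assumption.

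\medskip\noindent\textbf{Assumption (G)}: $X$ is a continuous Gaussian process on $[0,1]$ with values in $\R^d$, $d\geqslant2$, and $X_0=0$. For some $p$, the lifts of its dyadic piecewise linear interpolations converge in probability in the $p$-variation metric. The limit $\mathbf{X}$ is the \textit{canonical lift}.
\medskip

Suppose that $X$ is centered, has independent components, and has a covariance of finite two-dimensional $\rho$-variation for some $\rho<2$. Then (G) holds by \cite{FV}, Theorems 15.33 and 15.42. Moreover, paths in the Cameron-Martin space $\HH$ have finite $\rho$-variation, and the lifts of the Karhunen-Lo\`eve partial sums converge to $\mathbf{X}$ in probability (\cite{FV}, Proposition 15.7 and Theorem 15.51).

\begin{thm}\label{gauss}
(1) Assume (G). Suppose that $\Var(X^1_{s,t})>0$ and $\Var(X^2_{s,t}\mid X^1)>0$ whenever $t-s>0$ is small enough. Then $\mathbf{X}$ is almost surely tree-reduced.

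(2) Let $X$ be centered, with $d\geqslant2$ i.i.d.\ components whose covariance has finite $\rho$-variation for some $\rho<2$. Set
\[
\Lambda=\{(s,t):\ s\leqslant t,\ S(h)_{s,t}=\mathbf{1}\text{ for all }h\in\HH\}.
\]
Then almost surely $\{(s,t):\ s\leqslant t,\ S(\mathbf{X})_{s,t}=\mathbf{1}\}=\Lambda$. Thus $\mathbf{X}$ is tree-reduced with probability one if $\Lambda$ is the diagonal, and with probability zero otherwise.
\end{thm}

When $\mathbf{X}$ is almost surely tree-reduced, Theorem \ref{BGLY} shows that outside a null set, two sample paths with the same signature differ by a reparametrization. So the uniqueness theorem of \cite{BG15} holds without (G3), with (G1) weakened to finite $\rho$-variation, and with (G2) weakened to positivity of the variance.

Now let $B$ be a fractional Brownian motion in $\R^d$ with Hurst parameter $H\in(0,1)$.

\begin{thm}\label{path}
Let $d\geqslant2$. For $B$ outside a null set, the following holds for all $n$ and all continuous $Y:[0,1]\to\R^n$ and $A:[0,1]\to\R^{n\times d}$ such that
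\begin{equation}\label{controlled}
Y_{u,v}=A_uB_{u,v}+o(|v-u|^H)\quad\text{uniformly as }v-u\downarrow0.
\end{equation}

(1) If $\rank A_u\geqslant2$ for all $u$, then $Y$ has no tree-like piece.

(2) If $A_u=V(Y_u)$ for a continuous function $V$, then $\rank A\leqslant1$ throughout every tree-like piece of $Y$.
\end{thm}

No adaptedness or measurability of $Y$ is required. For example, (1) applies to $B+g$ simultaneously for all $g$ that are H\"older continuous of some order larger than $H$. This covers every lift of the Ornstein-Uhlenbeck process and of the Brownian bridge. The two main applications are the following.

\begin{thm}\label{fbm}
Let $d\geqslant2$ and $H\in(0,1)$. Outside a null set, if two sample paths of $B$ on $[0,1]$ admit lifts with the same signature, then they are equal.
\end{thm}

\begin{thm}\label{rde}
Let $d\geqslant1$ and $H\in(0,1)$. For $B$ outside a null set, the following holds. Let $\mathbf{B}$ be any $\alpha$-H\"older weakly geometric lift of $B$, with $H/2<\alpha<H$. Let $V_0,\dots,V_d$ be $C_b^\infty$ vector fields on $\R^n$ whose Lie algebra has rank at least two at every point. Then every rough path solution $\mathbf{Y}$ of
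\[
dY=V_0(Y)\,dt+\sum_{i=1}^dV_i(Y)\,d\mathbf{B}^i
\]
is tree-reduced. In particular, two such solutions with the same starting point and signature differ by a reparametrization.
\end{thm}

For $n\geqslant2$, the rank condition follows from H\"ormander's condition of any step.

\begin{rem}
A real-valued path that is not strictly monotone has a tree-like piece, so rank two cannot be lowered to rank one in Theorems \ref{path} and \ref{rde}. The exponent $H$ in (\ref{controlled}) cannot be lowered either, as a constant $Y$ shows. Some condition is needed in Theorem \ref{gauss}, since $W_{t\wedge(1-t)}$ has trivial signature when $W$ is a Brownian motion.
\end{rem}

\begin{rem}
Theorem \ref{gauss} concerns the canonical lift, and we do not know whether it holds for all lifts. When $\Lambda$ is not the diagonal, we do not decide whether the signature still separates the sample paths from one another.
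\end{rem}

The strategy is as follows.

\textit{Step One.} The event that the first coordinate of a reduced path stays in a given interval is described by polynomial equations in the other coordinates. It therefore depends on $X^1$ alone. Comparing two coordinates gives Theorem \ref{gauss}.

\textit{Step Two.} A tree-like piece forces double points at all levels just below a maximum. For fractional Brownian motion, a Cameron-Martin shift of bounded norm destroys them at many scales, so this event is null.

\textit{Step Three.} We cut a short strip of a controlled path into many small strips. By Step Two, most of them force a near coincidence between local maxima of $B$. The tree structure leaves only exponentially many patterns of coincidences, and their total probability tends to zero.

\section{A Zero-One Law for Gaussian Signature Paths}

Assume (G) and put $\XX_t=S(\mathbf{X})_{0,t}$. For a unit vector $v$, let $D_v(s,t)$ be the oscillation of $\langle v,\pi_1(\cdot)\rangle$ along the geodesic $[\XX_s,\XX_t]$, where $\pi_1$ is the first level. Write $D_i=D_{e_i}$ and $D=\sup_vD_v$. These are pseudometrics on $[0,1]$. They are bounded by the oscillation of $X$ between $s$ and $t$, and hence are continuous.

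Let $J$ be a nondegenerate compact interval, and let $F\in C_b^\infty(\R)$ have zero set $J$. For a rough path $\mathbf{x}$, let $\widetilde{\mathbf{x}}$ be its image under $x\mapsto(F(x^1),x)$, defined by rough integration. We label the new coordinate by the letter $0$.

\begin{lem}\label{algebraic}
Suppose $X^1_s\in J$. The first coordinate of $\pi_1$ stays in $J$ along $[\XX_s,\XX_t]$ if and only if every word containing the letter $0$ has coefficient zero in $S(\widetilde{\mathbf{X}})_{s,t}$.
\end{lem}

\begin{proof}
Let $\mathbf{r}$ be the reduced path of $S(\mathbf{X})_{s,t}$, started at $X_s$. We may assume that it is not constant. The signature of $\widetilde{\mathbf{r}}$ consists of iterated integrals of one-forms along $\mathbf{r}$, so it equals $S(\widetilde{\mathbf{X}})_{s,t}$. Let $\iota(x)=(0,x)$.

If $r^1$ stays in $J$, then all derivatives of $F$ vanish along it. Hence $\widetilde{\mathbf{r}}=\iota\mathbf{r}$ and the coefficients vanish. Conversely, if they vanish, then $\widetilde{\mathbf{r}}$ and $\iota\mathbf{r}$ have the same signature. Both are tree-reduced, because both project onto $\mathbf{r}$. By Theorem \ref{BGLY} (2), $F(r^1)$ is constant, and so it is zero.
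\end{proof}

\begin{prop}\label{measurable}
The random function $D_1$ is almost surely equal to a measurable function of $X^1$.
\end{prop}

\begin{proof}
Condition on $X^1$, so that the other components are Gaussian. Fix $s,t,J$ and a word of length $k$, and let $Q$ be its coefficient in $S(\widetilde{\mathbf{X}})_{s,t}$. By (G) and the continuity of rough integration, $Q$ is an almost sure limit of the corresponding coefficients $Q_m$ for a subsequence of the interpolations. Each $Q_m$ is a polynomial of degree at most $k$ in a finite-dimensional Gaussian vector.

The Carbery-Wright inequality \cite{CW} states that $\PP(|Q_m|\leqslant\varepsilon\|Q_m\|_{L^2})\leqslant C_k\varepsilon^{1/k}$ when $\|Q_m\|_{L^2}>0$. If $\|Q_m\|_{L^2}\to0$, then $Q=0$ almost surely. Otherwise the norms are bounded below along a subsequence, and Fatou's lemma gives $\PP(Q=0)=0$.

By Lemma \ref{algebraic}, the event that the first coordinate stays in $J$ along $[\XX_s,\XX_t]$ therefore has conditional probability zero or one. So it agrees almost surely with an event in $\sigma(X^1)$. Finally, $D_1(s,t)$ is the infimum of $|J|$ over the rational intervals $J$ for which this event occurs, and $D_1$ is continuous.
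\end{proof}

\begin{proof}[Proof of Theorem \ref{gauss} (1)]
Write $D_1=\Phi(X^1)$ almost surely, and let $\PP_f$ be the conditional law given $X^1=f$. Almost every $f$ is constant on no interval and satisfies $D_1=\Phi(f)$ $\PP_f$-almost surely. Fix such an $f$, and suppose that $\mathbf{X}$ fails to be tree-reduced with positive $\PP_f$-probability.

By Lemma \ref{short}, some sample with $X^1=f$ and $D_1=\Phi(f)$ has $\XX_s=\XX_t$ with $t-s>0$ as small as we like. Apply Lemma \ref{double} with $\varphi=\XX$. For uncountably many levels $\ell$ we obtain $s\leqslant u_\ell<v_\ell\leqslant t$ with $f(u_\ell)=\ell$ and $\Phi(f)(u_\ell,v_\ell)=0$. One of these pairs, say $(u,v)$, is a limit of pairs $(u_m,v_m)$ belonging to other levels.

For $\PP_f$-almost every sample, the first coordinate is constant on $[\XX_u,\XX_v]$ and on $[\XX_{u_m},\XX_{v_m}]$, with different values. These geodesics are thus disjoint. Their bridge is visited by $\XX$ both between $u$ and $u_m$ and between $v$ and $v_m$. Letting $m\to\infty$ gives $\XX_u=\XX_v$. Hence $X^2_{u,v}=0$ $\PP_f$-almost surely, which contradicts the hypothesis.
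\end{proof}

\begin{proof}[Proof of Theorem \ref{gauss} (2)]
We first show that the zero set of $D$ is deterministic. Fix a sample. Choose a countable subset $C$ of the signature tree containing a dense subset of $[\XX_q,\XX_{q'}]$ for all rational $q,q'$. By continuity, $C$ is dense in every nondegenerate $[\XX_s,\XX_t]$. Almost every unit vector $v$ is orthogonal to none of the nonzero vectors $\pi_1(g)-\pi_1(g')$ with $g,g'\in C$. For such $v$ we have $\{D_v=0\}=\{D=0\}$.

The law of $X$ is invariant under orthogonal maps, and the canonical lift commutes with them. So the probability of $\{D_v=0\}=\{D=0\}$ does not depend on $v$, and by Fubini's theorem it is one. In particular,
\[
\{D_1=0\}=\{D=0\}=\{D_2=0\}\quad\text{almost surely}.
\]
By Proposition \ref{measurable}, the event that $\{D=0\}$ meets a given closed rational rectangle agrees almost surely with an event in $\sigma(X^1)$, and also with an event in $\sigma(X^2)$. By independence it has probability zero or one. Hence $\{D=0\}$ is almost surely a fixed closed set $\Lambda'$.

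Next let $(s,t)\in\Lambda'$ with $s<t$, and let $h\in\HH$. For each $(u,v)\in\Lambda'$ we have $X_u=X_v$ almost surely, and therefore $h_u=h_v$. Fix one sample with $\{D=0\}=\Lambda'$, and let $\varphi$ be its signature path. Then $h=\psi\circ\varphi$ for some map $\psi$. Every point of $[\varphi(s),\varphi(t)]$ has the form $\varphi(u)$ with $D(s,u)=0$, so $\psi$ is constant on this geodesic. Closing $\varphi|_{[s,t]}$ along the geodesic shows that $h|_{[s,t]}$, followed by a constant path, is tree-like. Since $h$ has finite $\rho$-variation with $\rho<2$, Theorem \ref{BGLY} (1) gives $S(h)_{s,t}=\mathbf{1}$. Thus $(s,t)\in\Lambda$.

Since $S(\mathbf{X})_{s,t}=\mathbf{1}$ implies $D(s,t)=0$, this proves one inclusion. For the other, the Karhunen-Lo\`eve partial sums lie in $\HH$, so their signatures are trivial for all $(s,t)\in\Lambda$. This passes to the limit.
\end{proof}

\section{Tree-like Pieces of Planar Fractional Brownian Motion}

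In this section $d=2$, and $B$ is defined on all of $\R$ and realized on path space. Its Cameron-Martin space $\HH$ consists of the real paths
\begin{equation}\label{spectral}
h_t=\int_\R(e^{it\xi}-1)|\xi|^{-H-1/2}f(\xi)\,d\xi,\qquad\|h\|_\HH=c_H\|f\|_{L^2}.
\end{equation}

Fix $0<a<b$ and $\varepsilon>0$. Let $\mathcal{A}=\mathcal{A}(a,b,\varepsilon)$ be the set of $z\in C([a,b];\R^2)$ with the following property. The function $z^1$ attains its maximum $M$ at a time $\tau$ such that, for every $\ell\in[M-\varepsilon,M]$, there are $a\leqslant u\leqslant\tau\leqslant v\leqslant b$ with $z_u=z_v$ and $z^1_u=\ell$. By compactness, $\mathcal{A}$ is closed.

\begin{prop}\label{porous}
$\PP(B|_{[a,b]}\in\mathcal{A})=0$.
\end{prop}

Choose a smooth $\theta=(\theta^1,\theta^2):\R\to[-1,1]^2$, supported in $(-1,2)$, as follows. The function $\theta^1$ is nondecreasing on $[-1,0]$, equal to $1$ on $[0,1]$, and nonincreasing on $[1,2]$. On the set $\{1/2\leqslant\theta^1\leqslant3/5\}$, the function $\theta^2$ equals $-1$ to the left of $0$ and $+1$ to the right of $1$. For $r=2^{-k}$ and $j\geqslant1$, put
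\[
W_{k,j}=[(j-1)r,(j+2)r],\qquad h_{k,j}(t)=r^H\theta(t/r-j).
\]
The norm $\|h_{k,j}\|_\HH$ does not depend on $k,j$. Let $\xi_{k,j}$ be the Paley-Wiener integral of $h_{k,j}$, and define
\[
G_{k,j}=r^{-H}\osc(B;W_{k,j})+|\xi_{k,j}|.
\]
These variables are integrable and have a common law. Fix $k_0\geqslant1$ with $2^{-k_0}\leqslant a$.

\begin{lem}\label{good}
There is a constant $K_0$ such that the following has probability tending to one as $n\to\infty$. For every $t\in[a,b]$, at least $n/2$ integers $k\in[k_0,n]$ satisfy $G_{k,\lfloor2^kt\rfloor}\leqslant K_0$.
\end{lem}

\begin{proof}
For $h$ as in (\ref{spectral}) and $m\in\mathbb{Z}$, let $a_m(h)$ be the $L^2$ norm of $f$ on $\{2^m\leqslant|\xi|<2^{m+1}\}$. Put $\kappa=\min(H,1-H)$. The Cauchy-Schwarz inequality gives
\[
2^{kH}\osc(h;W_{k,j})\leqslant C\sum_m2^{(k-m)H}\min(1,2^{m-k})\,a_m(h)\leqslant C\sum_m2^{-\kappa|m-k|}a_m(h).
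\]
By scaling and the smoothness of $\theta$, we have $a_m(h_{k,j})\leqslant C2^{-\kappa|m-k|}$. So $|\langle h_{k,j},h\rangle_\HH|$ obeys the same bound. By Young's convolution inequality, for any sequence $(j_k)$ the sum $\sum_{k=k_0}^nG_{k,j_k}$ is Lipschitz in the directions of $\HH$, with constant $C\sqrt n$.

Gaussian concentration now yields $K_0$ such that this sum exceeds $K_0n/4$ with probability at most $4^{-n}$. There are only $O(2^n)$ sequences $(\lfloor2^kt\rfloor)_{k_0\leqslant k\leqslant n}$ with $t\in[a,b]$. When the sum is at most $K_0n/4$, at most $n/4$ of its terms exceed $K_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{porous}]
Let $M$ be the maximum of $B^1$ on $[a,b]$, and let $\tau$ be its first maximizer. Define
\[
E_{k,j}=\{B\in\mathcal{A},\ \lfloor2^k\tau\rfloor=j,\ G_{k,j}\leqslant K_0\},\qquad E_k=\bigcup_jE_{k,j}.
\]
Lemma \ref{good} gives $\limsup_k\PP(E_k)\geqslant\PP(B\in\mathcal{A})/2$. We show that $\PP(E_k)\to0$.

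Put $K=10K_0$ and $\lambda=Kr^H$, and take $k$ so large that $\lambda\leqslant\varepsilon$. For $B\in E_{k,j}$, consider $\widetilde B=B+Kh_{k,j}$. The maximum of $\widetilde B^1$ on $[a,b]$ is $M+\lambda$. It is attained only at times $t$ with $\theta^1(t/r-j)=1$, and these lie in $W_{k,j}$.

The oscillation of $B$ on $W_{k,j}$ is at most $\lambda/10$. Hence $\widetilde B^1$ takes the value $M+\lambda/2$ in $[a,b]$ only at times with $\theta^1(t/r-j)\in[1/2,3/5]$. If $u$ and $v$ are two such times, before and after a maximizer respectively, then the choice of $\theta^2$ gives
\[
\widetilde B^2_v-\widetilde B^2_u\geqslant2\lambda-\lambda/10>0.
\]
Thus $\widetilde B\notin\mathcal{A}$. As $\mathcal{A}$ is closed, $0<\dist(\widetilde B,\mathcal{A})\leqslant2\lambda$.

On $E_{k,j}$ we have $|\xi_{k,j}|\leqslant K_0$. The Cameron-Martin formula therefore gives $\PP(E_{k,j})\leqslant C\,\PP(E_{k,j}+Kh_{k,j})$, with $C$ independent of $k,j$. A path belongs to at most four of the sets $E_{k,j}+Kh_{k,j}$, because its maximizers must lie in $W_{k,j}$. Summing over $j$, we obtain
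\[
\PP(E_k)\leqslant4C\,\PP\big(0<\dist(B,\mathcal{A})\leqslant2K2^{-kH}\big)\longrightarrow0.\qedhere
\]
\end{proof}

For $\eta>0$, let $\mathcal{N}_\eta$ be the closure in $C([0,3];\R^2)$ of the set of paths $z$ having a tree-like piece on which $z^1$ oscillates by at least $\eta$.

\begin{prop}\label{null}
$\PP(B|_{[0,3]}\in\mathcal{N}_\eta)=0$.
\end{prop}

\begin{proof}
Let $z$ be a uniform limit of paths $z_m$ with such pieces $[s_m,t_m]$. Passing to a subsequence, assume that $s_m\to s$ and $t_m\to t$, so that $z_s=z_t$. After replacing $z$ by $-z$ if necessary, the maximum $M$ of $z^1$ on $[s,t]$ is at least $z^1_s+\eta/2$. We may also assume that maximizers of $z_m^1$ on $[s_m,t_m]$ converge to some $\tau$.

Apply Lemma \ref{double} to $z_m$ and pass to the limit. For every $\ell\in(z^1_s,M]$ we get $s\leqslant u\leqslant\tau\leqslant v\leqslant t$ with $z_u=z_v$ and $z_u^1=\ell$. Choose rational numbers $s<a<\tau<b<t$ such that $z^1<M-\eta/4$ on $[s,a]\cup[b,t]$. Then $z|_{[a,b]}\in\mathcal{A}(a,b,\eta/4)$. The result follows from Proposition \ref{porous} and the symmetry of $B$.
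\end{proof}

\section{Stability under Controlled Perturbations}

Now let $d\geqslant2$, and write $\bar B=(B^1,B^2)$. Theorem \ref{path} will follow from the next result.

\begin{prop}\label{stable}
There is $\delta=\delta(H,d)>0$ such that, for $B$ outside a null set, no continuous planar path $z$ has a strip in $[0,1]$ on each of whose two intervals
\begin{equation}\label{close}
|z_{u,v}-\bar B_{u,v}|\leqslant\delta\big(|B_{u,v}|+|v-u|^H\big)\quad\text{for all }u<v.
\end{equation}
\end{prop}

\subsection{Cutting a Strip}

Disjoint sets of times are \textit{non-crossing} if there are no $t_1<t_2<t_3<t_4$ with $t_1,t_3$ in one of them and $t_2,t_4$ in another.

\begin{lem}\label{cut}
For every $r>0$, a strip of total length $L$ contains at least $L/(4r)-1$ strips for the same factorization, each of total length in $[r,2r]$, whose interiors are disjoint and non-crossing.
\end{lem}

\begin{proof}
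Glue the two intervals at $b$ and $c$, so that $\varphi$ becomes a loop, and mark the junction. While the loop has length at least $r$, use Lemma \ref{short} to remove a subloop of length in $[r,2r]$, and mark the new junction. The number $m$ of removals is at least $(L-r)/(2r)$.

At most $m+1$ marks are created, and each lies in the interior of at most one removed subloop. So at least $(m-1)/2$ of these subloops have at most one interior mark. In the original time, each of them is a strip. A removed set is an interval of what remains at that stage, so no later set has an interior point between two of its points. This gives the non-crossing property.
\end{proof}

\subsection{Typical Windows}

For $r>0$ and $i\geqslant0$, define the \textit{window}
\[
\beta_i(t)=r^{-H}B_{ir,(i+t)r},\qquad t\in[0,3].
\]
The sequence $(\beta_i)$ is stationary and ergodic, and its law does not depend on $r$. A \textit{peak} of a real function is an interval on which its maximum exceeds both endpoint values by more than $\gamma$. The constant $\gamma$ and the others are chosen in the following order.

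First, $B^1$ is almost surely monotone on no interval. So we can fix $\gamma\in(0,1)$ such that the following property of a window $\beta$ fails with probability at most $1/100$.

\medskip\noindent\textbf{(P)} Each interval $[j/8,(j+1)/8]\subset[0,3]$ contains a peak of $\beta^1$.
\medskip

Next, let $\Xi$ be one plus the $H/2$-H\"older seminorm of $\beta$, and set $w=3(6\Xi/\gamma)^{2/H}$. This variable is integrable and larger than $2$. Choose $R$ with $\E[w;\,\Xi>R]\leqslant1/100$, and then an integer $N$ with $R(2/N)^{H/2}\leqslant\gamma/4$. Let $\eta\in(0,\gamma/100]$ satisfy (\ref{eta}) below, a condition which involves only $N$ and $H$.

Finally, by Proposition \ref{null}, we can choose $\delta\in(0,1)$ such that $4\delta R\leqslant\eta$ and $\E[w;\,\text{(Q) fails}]\leqslant1/50$, where (Q) is the following property.

\medskip\noindent\textbf{(Q)} $\Xi\leqslant R$ and $\dist\big((\beta^1,\beta^2),\mathcal{N}_\eta\big)>4\delta R$.
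\medskip

Fix a union $U\subset[0,1]$ of two intervals with rational endpoints. It suffices to exclude strips in $U$ of total length $L\geqslant|U|/2$. Let $\mathcal{I}$ be the set of $i$ such that $[ir,(i+1)r)$ meets $U$, and let $n=|\mathcal{I}|$. By the ergodic theorem, with probability tending to one as $r\to0$,
\begin{equation}\label{ergodic}
\#\{i\in\mathcal{I}:\text{(P) fails for }\beta_i\}\leqslant\frac n{90},\qquad\sum_{i\in\mathcal{I}}w(\beta_i)\mathbf{1}_{\{\text{(Q) fails for }\beta_i\}}\leqslant\frac n{45}.
\end{equation}

\subsection{A Strip Forces Many Coincidences}

A \textit{cell} is an interval $J=[jr/N,(j+1)r/N]$, and $3J$ is its union with the two neighboring cells. A \textit{pattern} is a family of $m=\lceil n/20\rceil$ ordered quadruples $(J_1,J_2,J_3,J_4)$ of cells in $U$ with two properties: the $4m$ intervals $3J$ lie in $[0,1]$ and have disjoint interiors, and the quadruples are non-crossing. The pattern \textit{occurs} if each of its quadruples satisfies
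\begin{equation}\label{coincidence}
\Big|\max_{J_1}B^1-\max_{J_2}B^1-\max_{J_3}B^1+\max_{J_4}B^1\Big|\leqslant6\eta r^H.
\end{equation}

\begin{lem}\label{forces}
Suppose that $r$ is small and (\ref{ergodic}) holds. If some $z$ has a strip in $U$ of length at least $|U|/2$ satisfying (\ref{close}), then some pattern occurs.
\end{lem}

\begin{proof}
Lemma \ref{cut} provides at least $n/8-2$ small strips. We measure time in units of $r$ and space in units of $r^H$, which preserves (\ref{close}). In a small strip, let $I$ be a longer interval and $I'$ the other, so that $|I|\geqslant1/2$. Assign to each interval the window indexed by the integer part of its left endpoint. This window covers the interval, and on the interval (\ref{close}) gives
\begin{equation}\label{local}
|z_{u,v}-\bar B_{u,v}|\leqslant4\delta\,\Xi,\qquad|z_{u,v}|\leqslant3\,\Xi\,|v-u|^{H/2}.
\end{equation}
The endpoints of $I$ and those of $I'$ are mapped by $\varphi$ to the ends of one geodesic $\Gamma$.

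\textit{Step 1: the path follows $\Gamma$.} Let $I_*$ be $I$ or $I'$, and suppose that its window satisfies (Q). By (\ref{local}), $z^1-B^1$ oscillates by at most $\eta$ on $I_*$. Moreover, $z^1$ oscillates by less than $\eta$ on every tree-like piece of $z$ in $I_*$. Otherwise we could replace the increments of $(\beta^1,\beta^2)$ on that piece by those of $z$, and obtain an element of $\mathcal{N}_\eta$ within distance $4\delta R$.

Orient $\Gamma$ in the direction in which $\varphi|_{I_*}$ crosses it. For $u\in I_*$, let $q_{I_*}(u)$ be the furthest point of $\Gamma$ visited by $\varphi|_{I_*}$ up to time $u$. This is the running maximum of the projection of $\varphi$ onto $\Gamma$, so it is continuous, monotone and onto $\Gamma$. The point $q_{I_*}(u)$ is visited at or before time $u$. It is visited again at or after time $u$, since $\varphi$ must still reach the end of $\Gamma$. Hence either $\varphi(u)=q_{I_*}(u)$, or $u$ lies in a tree-like piece based at that point. In both cases,
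\begin{equation}\label{shadow}
\big|z^1_u-\psi^1(q_{I_*}(u))\big|<\eta,\qquad u\in I_*.
\end{equation}

\textit{Step 2: discarding atypical strips.} A window is assigned to at most two of the intervals $I$. By (\ref{ergodic}), at most $n/45+n/45$ strips have $I$ in a window that fails (P) or (Q). We discard them.

For each remaining strip, $I$ contains a peak of $B^1$. By Step 1, $\psi^1$ oscillates on $\Gamma$ by at least $\gamma-3\eta\geqslant\gamma/2$. Since $\varphi(I')$ contains $\Gamma$, the same is true of $z^1$ on $I'$. By (\ref{local}), $|I'|\geqslant(\gamma/(6\Xi))^{2/H}$, where $\Xi$ refers to the window of $I'$. So a window $\beta_i$ is assigned to at most $w(\beta_i)$ of these intervals $I'$.

We discard the strips for which the window of $I'$ fails (Q). By (\ref{ergodic}) there are at most $n/45$ of them. At least $n/8-2-n/15$ strips remain, and this exceeds $m$ when $r$ is small.

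\textit{Step 3: one quadruple from each remaining strip.} By (P), each half of $I$ contains a peak of $B^1$. Call these peaks $P_1$ and $P_2$. Transfer their endpoints to $I'$ by the monotone map $u\mapsto\min q_{I'}^{-1}(q_I(u))$. This gives non-overlapping intervals $P_3,P_4\subset I'$ with $q_{I'}(P_{k+2})=q_I(P_k)$ for $k=1,2$.

By (\ref{shadow}), the maxima of $z^1$ on $P_k$ and $P_{k+2}$ differ by at most $2\eta$, and so do its values at corresponding endpoints. Recall that $z^1-B^1$ oscillates by at most $\eta$ on each of $I$ and $I'$. Writing $\mu_k=\max_{P_k}B^1$, we obtain
\[
|(\mu_1-\mu_2)-(\mu_3-\mu_4)|\leqslant6\eta.
\]
For the same reason, each $\mu_k$ exceeds the values of $B^1$ at both endpoints of $P_k$ by more than $\gamma-6\eta>\gamma/2$.

By (Q) and the choice of $N$, a maximizer in $P_k$ is at distance more than $2/N$ from these endpoints. If $J_k$ is a cell containing it, then $3J_k\subset P_k$ and $\mu_k=\max_{J_k}B^1$. Thus $(J_1,J_2,J_3,J_4)$ satisfies (\ref{coincidence}). By Lemma \ref{cut}, any $m$ of these quadruples form a pattern.
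\end{proof}

\subsection{Counting Patterns}

\begin{proof}[Proof of Proposition \ref{stable}]
Fix a pattern. Let $[j_lr/N,(j_l+1)r/N]$ be the first cell of its $l$-th quadruple, and put
\[
h_l(t)=r^H\theta^1(Nt/r-j_l)\,e_1,\qquad1\leqslant l\leqslant m.
\]
Then $h_l$ equals $r^He_1$ on that cell and vanishes on all other cells of the pattern. The $h_l$ have disjoint supports, and $|\xi|^{2H+1}\leqslant2(1+\xi^4)$. So (\ref{spectral}), scaling and Plancherel's theorem give
\[
\Big\|\sum_lc_lh_l\Big\|_\HH^2\leqslant CN^{2H}\sum_lc_l^2.
\]
Hence their Gram matrix $\Sigma$ has determinant at most $(CN^{2H})^m$.

Decompose $B=B'+\sum_l\zeta_lh_l$, where $\zeta$ is Gaussian with covariance $\Sigma^{-1}$ and is independent of $B'$. The density of $\zeta$ is at most $C_N^m$, with $C_N$ depending only on $N$ and $H$. Given $B'$, inequality (\ref{coincidence}) for the $l$-th quadruple confines $\zeta_l$ to an interval of length $12\eta$. So the pattern occurs with probability at most $(12\eta C_N)^m$.

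There are at most $2^{Nn}\leqslant2^{20Nm}$ choices for the set of cells. There are at most $4^{4m}$ non-crossing partitions of $4m$ points, and $24^m$ ways of ordering the quadruples internally. We require of $\eta$ that
\begin{equation}\label{eta}
2^{20N}\cdot4^4\cdot24\cdot12\eta C_N\leqslant\tfrac12.
\end{equation}
Then the probability that some pattern occurs is at most $2^{-m}$.

By Lemma \ref{forces}, for every small $r$, the existence of a strip of the stated kind in $U$ implies that (\ref{ergodic}) fails or that a pattern occurs. The probability of this tends to zero as $r\to0$. Taking the union over the countably many $U$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{path}]
Let $\mathcal{Q}$ be a countable dense set of orthogonal $d\times d$ matrices. Discard the null sets given by Proposition \ref{stable} for the processes $QB$, $Q\in\mathcal{Q}$. If $A_*\in\R^{n\times d}$ has rank at least two, there is a linear map $\pi:\R^n\to\R^2$ such that $\pi A_*$ has orthonormal rows. Choose $Q\in\mathcal{Q}$ whose first two rows are within $\delta/2$ of $\pi A_*$ in operator norm. By (\ref{controlled}), the path $z=\pi Y$ satisfies (\ref{close}), with $QB$ in place of $B$, on every sufficiently short interval where $A$ is close enough to $A_*$.

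For (1), suppose that $Y$ has a tree-like piece. By Lemma \ref{short}, there are nested pieces shrinking to a time $\tau$. Taking $A_*=A_\tau$ contradicts Proposition \ref{stable}.

For (2), suppose that a piece visits a point $y$ with $\rank V(y)\geqslant2$. Take $A_*=V(y)$, and apply Lemma \ref{strips} to a small neighborhood of $y$. This gives the same contradiction.
\end{proof}

\section{Two Applications}

\subsection{Fractional Brownian Motion with Its Parametrization}

\begin{proof}[Proof of Theorem \ref{fbm}]
By Theorem \ref{path} with $Y=B$, all lifts are tree-reduced outside a null set. By Lyons' extension theorem we may regard two given lifts as having the same $p$. So if $x,x'$ are sample paths with lifts of equal signature, then $x=x'\circ\sigma$ for a reparametrization $\sigma$.

To identify $\sigma$, let $N_\varepsilon(x;I)$ be the largest number of non-overlapping subintervals of $I$ over which the increment of $x$ has norm at least $\varepsilon$. This count is superadditive in $I$, and
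\[
N_1(B;[0,n])\leqslant\sum_{k<n}\big(N_1(B;[k,k+1])+1\big).
\]
The summands are integrable, since H\"older norms of $B$ have all moments. Kingman's theorem and the ergodicity of the increments give $N_1(B;[0,T])/T\to c$ for a constant $c\in(0,\infty)$. By scaling, $\varepsilon^{1/H}N_\varepsilon(B;[0,t])\to ct$ in probability as $\varepsilon\to0$.

Along a fixed subsequence, this convergence holds almost surely for all rational $t$, and then for all $t$ by monotonicity. We add the exceptional set to our null set. Since $N_\varepsilon(x;[0,t])=N_\varepsilon(x';[0,\sigma(t)])$, it follows that $\sigma(t)=t$.
\end{proof}

\subsection{Rough Differential Equations}

For each $q$, the process $t\mapsto e^{Ht}B_{q,q+e^{-t}}$ is stationary and ergodic, with standard Gaussian marginals. It therefore visits every open ball at arbitrarily large times. So almost surely, for all rational $q$ and all $v\in\R^d\setminus\{0\}$,
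\begin{equation}\label{rough}
\limsup_{r\downarrow0}r^{-H}|\langle v,B_{q,q+r}\rangle|>0.
\end{equation}
Fix a sample path satisfying (\ref{rough}) and, if $d\geqslant2$, the conclusion of Theorem \ref{path}. Let $\mathbf{B}$, the $V_i$ and $\mathbf{Y}$ be as in Theorem \ref{rde}. The Euler estimates (\cite{FV}, Chapters 10 and 12) give, for smooth $g$,
\begin{equation}\label{euler}
g(Y_v)-g(Y_u)=\sum_{i=1}^dV_ig(Y_u)B^i_{u,v}+O\big(|v-u|^{\min(2\alpha,1)}\big).
\end{equation}
Note that $\min(2\alpha,1)>H$.

\begin{lem}\label{DM}
Let $s<t$ and $F=Y([s,t])$.

(1) If a smooth function $g$ vanishes on $F$, then so does $V_ig$ for $0\leqslant i\leqslant d$.

(2) If $\omega$ is a smooth one-form with $\omega(V_i)=0$ on $F$ for $1\leqslant i\leqslant d$, then
\[
\int_s^t\omega(d\mathbf{Y})=\int_s^t\omega(V_0)(Y_u)\,du.
\]
\end{lem}

\begin{proof}
For $i\geqslant1$, (1) follows from (\ref{rough}) and (\ref{euler}) at rational times, and then by continuity.

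For (2), the difference of the two sides is $\sum_{i\geqslant1}\int_s^t\omega(V_i)(Y)\,d\mathbf{B}^i$. The compensated Riemann sums for these integrals have coefficients $V_{i_1}\cdots V_{i_k}(\omega(V_i))(Y_u)$ with $k\geqslant0$ and all indices at least one. These vanish by the case of (1) just proved.

Applying (2) to $\omega=dg$ on all subintervals gives (1) for $i=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rde}]
Suppose that $S(\mathbf{Y})_{s,t}=\mathbf{1}$ with $s<t$, and let $F=Y([s,t])$. Then $[s,t]$ is a tree-like piece of $Y$. By (\ref{euler}) and Theorem \ref{path} (2), we have $V_i\wedge V_j=0$ on $F$ for $1\leqslant i,j\leqslant d$. When $d=1$ this is trivial.

For $1\leqslant j\leqslant d$, regard $\omega_j=|V_j|^2V_0-\langle V_0,V_j\rangle V_j$ as a one-form. On $F$ it annihilates $V_1,\dots,V_d$, and $\omega_j(V_0)=|V_0\wedge V_j|^2$. Its integral over $[s,t]$ is zero because the signature is trivial. By Lemma \ref{DM} (2), $V_0\wedge V_j=0$ on $F$. So $V_0,\dots,V_d$ are pairwise parallel on $F$.

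The rank condition implies that $V_m(Y_s)\neq0$ for some $m$. Decrease $t$, and $F$ with it, so that $V_m\neq0$ on $F$. By Lemma \ref{DM} (1), if a bivector field vanishes on $F$, then so do its Lie derivatives along all the $V_k$. Differentiating $V_k\wedge V_m$ along $V_m$ shows that $[V_k,V_m]$ is parallel to $V_m$ on $F$. Now let $Z$ be any vector field parallel to $V_m$ on $F$. Then on $F$,
\[
0=\mathcal{L}_{V_k}(Z\wedge V_m)=[V_k,Z]\wedge V_m+Z\wedge[V_k,V_m]=[V_k,Z]\wedge V_m.
\]
By induction, every iterated bracket is parallel to $V_m$ at $Y_s$. This contradicts the rank condition. Hence $\mathbf{Y}$ is tree-reduced, and the last assertion follows from Theorem \ref{BGLY} (2).
\end{proof}

\end{document}
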